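\documentclass[10pt]{article}

\usepackage{latexsym}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{proof}[1][Proof]
{\par\noindent{\bf #1:} }{\hspace*{\fill}\nolinebreak{$\Box$}\bigskip\par}
\newcommand{\qed}{\hspace*{\fill}\nolinebreak\ensuremath{\Box}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theorembodyfont{\upshape}
\newtheorem{definition}{Definition}

\newcommand{\tb}{\textup{\texttt{tb}}}
\newcommand{\cw}{\textup{\texttt{cw}}}
\newcommand{\TB}{\textup{TB}}
\newcommand{\BA}{\textup{BA}}

\begin{document}

\title{Topological bandwidth of trees is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox[c]{10 cm}{
\textbf{Abstract:} The topological bandwidth of a graph is the smallest bandwidth of any of its subdivisions. It has been known since 1985 that this parameter can be computed efficiently for trees of maximum degree three. We settle the case of arbitrary trees by showing that it is NP-complete. Hardness holds already for trees of pathwidth two whose topological bandwidth is either equal to their cutwidth or smaller by one.
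}
\end{center}

\vspace{5 pt}

\section{Introduction}
\label{sec:intro}

Suppose that the vertices of a graph $G$ are to be placed at distinct integer points of a line, and that no edge may be longer than $K$. The least $K$ for which this is possible is the \emph{bandwidth} of $G$. If we may first subdivide the edges, each of them as many times as we wish, then the least such $K$ is the \emph{topological bandwidth} of $G$, denoted by $\tb(G)$. The new vertices shorten the edges, but they also take up positions on the line. The parameter has been studied by Makedon, Papadimitriou and Sudborough~\cite{MPS}, who related it to the search number and the node search number, and by Chung~\cite{Chung}. For an overview of layout problems see~\cite{DPS}.

Topological bandwidth is bounded from above by two classical parameters, which behave very differently on trees. The first one is bandwidth. Its computation is NP-hard~\cite{Papadimitriou}, even for trees of maximum degree three~\cite{GGJK} and for trees obtained from a path by attaching paths of length at most three~\cite{Monien}. The second one is the \emph{cutwidth} $\cw(G)$, for which we minimize the largest number of edges crossing a point of the line. For trees of bounded degree it is computable in polynomial time~\cite{CMST}, and Yannakakis~\cite{Yannakakis} gave an $O(n\log n)$-time algorithm for all $n$-vertex trees. Cutwidth of trees becomes NP-hard once the edges have weights~\cite{MonienSudborough}.

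The known results on topological bandwidth of trees place it close to cutwidth. Chung~\cite{Chung} proved that each tree $T$ with at least one edge satisfies
\[\tb(T)\leq\cw(T)\leq\tb(T)+\log_2\tb(T)+2,\]
so $\tb(T)$ can be approximated in polynomial time with a logarithmic additive error. For trees of maximum degree three the exact value can be found in $O(n\log n)$ time~\cite{MPS}, and in fact in linear time~\cite{Miller}, although the problem is NP-complete for general graphs of maximum degree three~\cite{MPS}. These works leave open the complexity of the problem for arbitrary trees, and to our knowledge it has not been determined since.

We prove that the problem is NP-complete for trees of pathwidth two. This restriction is best possible, because for trees of pathwidth one there is a closed formula. It also follows that deciding whether $\tb(T)<\cw(T)$ is NP-complete for trees.

A reduction has to cope with the fact that any edge can be stretched by subdividing it. We force $K-1$ disjoint paths to run through the central part of each layout of bandwidth $K$. They leave room for only one more vertex among any $K$ consecutive positions, and there a subdivided edge is unable to pass over such a vertex. An edge joining two of the $K-1$ paths can still do so. Hence the number of edges of the latter kind limits the distance between two vertices, no matter how the tree is subdivided.

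Some ingredients of the construction have appeared before. Vertices of large degree serve as barriers in the reductions for bandwidth in~\cite{GGJK,Monien}, which also encode a packing problem by gaps of prescribed size. Layouts with individual bounds on the edges are an intermediate step in~\cite{Papadimitriou}. Obstacles whose size decreases as more capacity is tied up elsewhere are used by Dereniowski~\cite{Dereniowski} in the hardness proof for connected searching of weighted trees.

Section~\ref{sec:preliminaries} fixes the notation. In Section~\ref{sec:basic} we prove two general facts about layouts of subdivisions, one of which gives membership in NP. Section~\ref{sec:hard} contains the hardness proof. It starts, in Subsection~\ref{subsec:arrangement}, with an auxiliary arrangement problem, which is then reduced to topological bandwidth in Subsection~\ref{subsec:reduction}.

\section{Preliminaries}
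\label{sec:preliminaries}

All graphs are finite, simple and connected. We write $N(v)$ for the set of neighbors of a vertex $v$ and $\Delta(G)$ for the maximum degree of $G$. A \emph{subdivision} of $G$ is obtained by replacing its edges with internally disjoint paths, each having at least one edge.

\begin{definition}
A \emph{layout} of $G$ is an injective function $\varphi\colon V(G)\to\mathbb{Z}$. The integer $\varphi(v)$ is the \emph{position} of $v$, and the \emph{length} of an edge $uv$ is $|\varphi(u)-\varphi(v)|$. We call $\varphi$ a \emph{$K$-layout} if each edge has length at most $K$. The number $\tb(G)$ is the least $K$ such that some subdivision of $G$ has a $K$-layout.
\end{definition}

We allow unoccupied positions. This does not affect $\tb(G)$, since removing them makes no edge longer. In the Topological Bandwidth problem ($\TB$) the input consists of $G$ and $K$, and the question is whether $\tb(G)\leq K$.

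The \emph{cut} of a layout at an integer $i$ is the set of edges $uv$ with $\varphi(u)\leq i<\varphi(v)$. The cutwidth $\cw(G)$ is the minimum, over the layouts of $G$, of the size of a largest cut. For each graph $G$,
\begin{equation} \label{eq:bounds}
\lceil\Delta(G)/2\rceil\leq\tb(G)\leq\cw(G).
\end{equation}
The first inequality holds because a vertex in a $K$-layout has at most $2K$ neighbors, and the second one is proven in~\cite{MPS}.

Fix a layout. The words `left', `right' and `between' refer to positions. An edge \emph{passes over} a vertex $z$ if $z$ lies strictly between its endpoints. A path \emph{spans} $z$ if $z$ does not belong to the path and lies between its two ends. In that case some edge of the path passes over $z$. In a $K$-layout, the \emph{window} of $z$ is the set of the $2K$ positions $p$ with $1\leq|p-\varphi(z)|\leq K$.

A \emph{path decomposition} of $G$ is a sequence of vertex sets, called bags, such that each edge is contained in a bag and each vertex belongs to a nonempty set of consecutive bags. The \emph{pathwidth} of $G$ is the least $p$ for which there is such a sequence with bags of size at most $p+1$. A \emph{caterpillar} is a tree containing a path that meets all its edges. The trees of pathwidth at most one are exactly the caterpillars.

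\section{Layouts of subdivisions -- basic properties}
\label{sec:basic}

Our main tool is a count of the positions in a window.

\begin{lemma} \label{lem:window}
Consider a $K$-layout of a tree. Let a vertex $z$ be spanned by $j$ pairwise vertex-disjoint paths, and let $U$ be the set of their vertices.
\begin{list}{}{}
\item[(a)] If $j=K-1$, then each position $p$ with $1\leq|p-\varphi(z)|<K$ is occupied by a vertex of $U$.
\item[(b)] If $z$ has degree $2(K-j)$ and $N(z)\cap U=\emptyset$, then each position in the window of $z$ is occupied by a vertex of $U\cup N(z)$. Moreover, each edge passing over $z$ has an endpoint in $U$.
\end{list}
\end{lemma}
\begin{proof}
Both endpoints of an edge passing over $z$ are at most $K-1$ positions away from $z$. Each of the $j$ paths contains such an edge, so at least $2j$ vertices of $U$ are that close to $z$. For $j=K-1$ they fill all the available positions, which gives~(a).

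In~(b), these $2j$ vertices and the $2(K-j)$ neighbors of $z$ are distinct, so they fill the window. Thus both endpoints of an edge passing over $z$ belong to $U\cup N(z)$. They cannot both be in $N(z)$, since a tree has no triangle.
\end{proof}

The definition of $\tb(G)$ puts no limit on the number of new vertices. For membership in NP we need such a limit.

\begin{lemma} \label{lem:short}
If $G$ has $n$ vertices and $\tb(G)\leq K$, where $K\geq 1$, then some subdivision of $G$ with $O(nK^3)$ vertices has a $K$-layout.
\end{lemma}
\begin{proof}
Take a $K$-layout of a subdivision of $G$. For an edge $uv$ of $G$, call the positions of the vertices of the corresponding path its \emph{points}. Delete the points outside the interval with ends $\varphi(u),\varphi(v)$, and join the remaining ones in increasing order. Two consecutive points differ by at most $K$, because some edge of the original path covered the interval between them. So we may assume that each edge of $G$ runs monotonically from one end to the other.

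Let $a'<c'$ be the positions of two consecutive vertices of $G$, where $c'-a'>2K$. Put $a=a'+K$ and $c=c'-K$, and let $p$ edges of $G$ run across the gap between $a'$ and $c'$. Each of them has a point among any $K$ consecutive positions inside the gap, and these points are distinct. Hence $p\leq K$. We show that the gap can be shortened to $O(K^3)$ positions, by changing its contents and shifting everything to its right.

If $p=K$, then any $K$ consecutive positions inside the gap contain exactly one point of each of the $p$ edges. The pattern thus has period $K$, and we cut out whole periods until the gap has length $O(K)$.

If $p<K$, then we replace the positions strictly between $a$ and $c$ by a sequence of groups. Each group consists of $p$ consecutive positions and has one point of each of the $p$ edges. In the first group the edges are ordered as their last points in $(a-K,a]$ are. The $i$th of those points is at least $a-K+i$, and its successor is now $a+i$, so they differ by at most $K$. Symmetrically, in the last group the edges are ordered as their first points in $[c,c+K)$ are. We pass from the first order to the last one by fewer than $K^2$ transpositions of adjacent elements, using one group for each. Then the points of an edge in consecutive groups differ by at most $p+1\leq K$.

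After all gaps are shortened, the layout lies in an interval of length $O(nK^3)$.
\end{proof}

We may assume in $\TB$ that $K<n$, so Lemma~\ref{lem:short} provides a certificate of polynomial size.

Now let $T$ be a caterpillar. Lay out a longest path of $T$ from left to right, and put the leaves adjacent to each inner vertex $v$ of this path immediately before and after $v$, so that the numbers of edges leaving $v$ to the left and to the right differ by at most one. Each cut has at most $\lceil\Delta(T)/2\rceil$ edges. Together with~(\ref{eq:bounds}) this gives the second part of the following statement.

\begin{theorem} \label{thm:np}
The $\TB$ problem belongs to \textup{NP}. Each tree $T$ of pathwidth at most one satisfies $\tb(T)=\lceil\Delta(T)/2\rceil$.
\qed
\end{theorem}

\section{Topological bandwidth of trees is hard}
\label{sec:hard}

\subsection{Arrangements with individual bounds}
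\label{subsec:arrangement}

In the auxiliary problem no subdivisions are allowed, and each edge has its own bound on the length.

\begin{definition}
An instance of the Bounded Arrangement problem ($\BA$) is a tree $H$ with $n$ vertices and a positive integer $b(e)$, given in unary, for each edge $e$. We ask whether $H$ has a \emph{feasible arrangement}, that is, a bijection $\pi\colon V(H)\to\{1,\ldots,n\}$ such that $|\pi(u)-\pi(v)|\leq b(uv)$ for each edge $uv$. An edge $e$ is \emph{short} if $b(e)=1$, and \emph{long} otherwise.
\end{definition}

The bandwidth problem for trees is a special case of $\BA$. To control the pathwidth in the next subsection we need hard instances in which all long edges lie on one path, and we obtain them from $3$-partition. There we are given positive integers $B,a_1,\ldots,a_{3m}$ with $\sum_i a_i=mB$ and $B/4<a_i<B/2$, and we ask whether the $a_i$'s can be split into $m$ groups of sum $B$. This problem is strongly NP-complete~\cite{GareyJohnson}.

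Let $D=m(B+1)$. The tree $H$ consists of a path
\[S=(s_0,s_1,\ldots,s_m,t_1,\ldots,t_{3m}),\]
called the \emph{spine}, and of the following paths, each of which shares only one of its ends with the rest of the tree:
\begin{list}{}{}
\item[--] the \emph{walls} $L$ and $R$, with $D+1$ vertices each, starting at $s_0$ and at $s_m$, respectively;
\item[--] for each $i=1,\ldots,3m$, the \emph{block} $A_i$, with $a_i$ vertices, starting at $t_i$.
\end{list}
The edges of the walls and of the blocks are short. The edges $s_{i-1}s_i$, $i=1,\ldots,m$, have bound $B+1$, and the remaining edges of the spine have bound $D$. In particular, no bound exceeds $D$.

\begin{lemma} \label{lem:partition}
The tree $H$ has a feasible arrangement if and only if the instance of $3$-partition has a solution.
\end{lemma}
\begin{proof}
Given a solution, list the vertices as follows: the wall $L$ ending with $s_0$, the blocks of the first group, $s_1$, the blocks of the second group, $s_2$, and so on, and finally the wall $R$ starting with $s_m$. Then $\pi(s_i)-\pi(s_{i-1})=B+1$ for each $i$. All $t_i$'s lie between $s_0$ and $s_m$, and $\pi(s_m)-\pi(s_0)=D$, so the arrangement is feasible.

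Conversely, let $\pi$ be feasible. A path consisting of short edges occupies consecutive positions, in its natural order or in the reverse one. By symmetry, let $s_0$ be the rightmost vertex of $L$. A position to the left of $L$ is more than $D$ away from $s_0$ and from each position to the right of $s_0$. Since $H$ is connected and $s_0$ is the only vertex of $L$ with a neighbor outside $L$, all other vertices of $H$ lie to the right of $L$. The same argument shows that all vertices outside $R$ lie on one side of $R$, and that $s_m$ is the vertex of $R$ closest to them.

Hence the vertices between $s_0$ and $s_m$ are exactly $s_1,\ldots,s_{m-1}$ and the $mB$ vertices of the blocks. This gives $\pi(s_m)-\pi(s_0)=m(B+1)$, and the bounds force $\pi(s_i)-\pi(s_{i-1})=B+1$ for each $i=1,\ldots,m$. Each block lies within one of the $m$ gaps between $s_{i-1}$ and $s_i$, and each gap has $B$ positions. The blocks in the respective gaps form a solution.
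\end{proof}

\begin{theorem} \label{thm:ba}
The $\BA$ problem is \textup{NP}-complete, even for the instances $(H,b)$ constructed above.
\qed
\end{theorem}

\subsection{Reducing $\BA$ to $\TB$}
\label{subsec:reduction}

Let $(H,b)$ be an instance from Subsection~\ref{subsec:arrangement}, let $n=|V(H)|$ and let $r=s_0$. The vertices of $H$ are called \emph{primary}.

Replace each long edge $e$ of $H$ by a path with $b(e)$ inner vertices, called \emph{relays}, and denote the resulting tree by $H^*$. Let $k\geq 1$ be the number of relays. Name them $w_0,\ldots,w_{k-1}$ in the order of nonincreasing distance from $r$ in $H^*$, and set
\begin{equation} \label{eq:K}
K=k+2,\qquad h=2k.
\end{equation}
The tree $T$ is obtained from $H^*$ in three steps.
\begin{list}{}{}
\item[Step 1.] For each $j=0,\ldots,k-1$ add two vertices $x_j,y_j$ adjacent to $w_j$. They are the \emph{anchors of level $j$}.
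\item[Step 2.] Add a path $(x_k^h,\ldots,x_k^1,w_k,y_k^1,\ldots,y_k^h)$ and the edge $rw_k$. The vertices $x_k^i,y_k^i$, $i=1,\ldots,h$, are the \emph{anchors of level $k$}. We write $x_k=x_k^h$ and $y_k=y_k^h$.
\item[Step 3.] For each $j=0,\ldots,k$, attach leaves to each anchor of level $j$ until its degree is $2(K-j)$.
\end{list}
The size of $T$ is polynomial in the size of $(H,b)$.

Given a subdivision $T'$ of $T$, let $P_j$ be the path in $T'$ between $x_j$ and $y_j$, $j=0,\ldots,k$. These $K-1$ paths, called \emph{strands}, are pairwise vertex-disjoint, and an anchor of level $j$ has no neighbor on a strand other than $P_j$. Let $H'$ be the subdivision of $H^*$ contained in $T'$. The only vertices of $H'$ that belong to strands are the relays $w_0,\ldots,w_{k-1}$.

We first turn an arrangement into a layout. The primary vertices will occupy multiples of $K$, and each strand will receive one of the other residue classes modulo $K$.

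\begin{lemma} \label{lem:to_layout}
If $H$ has a feasible arrangement, then $\tb(T)\leq K$.
\end{lemma}
\begin{proof}
Let $\pi$ be a feasible arrangement. Assign to $w_0,\ldots,w_k$ distinct \emph{offsets} $c_0,\ldots,c_k\in\{1,\ldots,K-1\}$ in such a way that, for each long edge $uv$ with $\pi(u)<\pi(v)$, the offsets of its relays decrease along the path from $u$ to $v$. This is possible because different edges have different relays. For an integer $t$, the positions $tK,\ldots,tK+K-1$ form \emph{period} $t$. To place a vertex of the strand $P_j$ in period $t$ means to give it the position $tK+c_j$.

Put $\varphi(u)=K\pi(u)$ for each primary vertex $u$. Each short edge then has length $K$. Let $uv$ be a long edge with $d=\pi(v)-\pi(u)$, where $1\leq d\leq b(uv)$. Place its $i$th relay, counting from $u$, in period
\[\pi(u)+\min\{i,d\}-1.\]
The first relay is in the period of $u$, and the last one is in the period preceding the position of $v$. Two consecutive relays either share a period, or lie in consecutive periods and the later one has the smaller offset. Thus all edges on the path from $u$ to $v$ have length less than $K$. Place $w_k$ in period $\pi(r)$, so that the edge $rw_k$ also has length less than $K$. All vertices placed so far lie in the periods $1,\ldots,n$.

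Next we place the anchors. For $i=1,\ldots,h$, the anchors $x_k^i$ and $y_k^i$ go to the periods $-3i$ and $n+3i$. For $j<k$, the anchors $x_j$ and $y_j$ go to the periods $-3(h+k-j)$ and $n+3(h+k-j)$. Subdivide the edges of each strand $P_j$ so that it occupies, in increasing order, all positions congruent to $c_j$ modulo $K$ between its ends. The edges of the strands have length $K$.

It remains to place the leaves added in Step~3. The window of an anchor in period $t$ is contained in the periods $t-1,t,t+1$. So the windows of different anchors are disjoint, and they avoid the periods $1,\ldots,n$. Let $z$ be an anchor of level $j$. Each strand $P_i$ with $i<j$ runs through the whole window of $z$ and occupies exactly two of its positions. No strand $P_i$ with $i>j$ reaches this window. Of the other $2(K-j)$ positions, one or two are occupied by the neighbors of $z$ on $P_j$, and the rest are vacant. Since $z$ has degree $2(K-j)$, the vacant positions accommodate all its leaves. We have obtained a $K$-layout of a subdivision of $T$.
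\end{proof}

For the converse, fix a $K$-layout $\varphi$ of an arbitrary subdivision $T'$ of $T$. For $j=0,\ldots,k+1$, let $T_j$ be the connected component containing $r$ of the graph obtained from $T'$ by deleting the vertices of $P_0,\ldots,P_{j-1}$. Then $T'=T_0\supseteq T_1\supseteq\cdots\supseteq T_{k+1}$. By the numbering of the relays, the path from $r$ to $w_i$ contains no relay of smaller index. Therefore
\begin{equation} \label{eq:contains}
P_i\subseteq T_j\quad\textup{whenever }j\leq i\leq k.
\end{equation}
The next lemma shows that the strands are nested.

\begin{lemma} \label{lem:nested}
For each $j=0,\ldots,k$ the following hold:
\begin{list}{}{}
\item[(i)] each anchor of level $j$ is spanned by $P_0,\ldots,P_{j-1}$, and no edge of $T_j$ passes over it;
\item[(ii)] the strand $P_j$ spans each vertex of $T_{j+1}$.
\end{list}
\end{lemma}
\begin{proof}
We use induction on $j$. Let $z$ be an anchor of level $j$. By~(\ref{eq:contains}), $z$ belongs to $T_{i+1}$ for each $i<j$, so by the induction hypothesis it is spanned by $P_0,\ldots,P_{j-1}$. By Lemma~\ref{lem:window}(b), each edge passing over $z$ has an endpoint on one of these strands, and so it is not an edge of $T_j$. This proves~(i).

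Let $v$ be a vertex of $T_{j+1}$. The path from $v$ to $y_j$ lies in $T_j$ and avoids $x_j$. By~(i), none of its edges passes over $x_j$, so $v$ and $y_j$ lie on the same side of $x_j$. Symmetrically, $v$ and $x_j$ lie on the same side of $y_j$. Hence $v$ lies between $x_j$ and $y_j$, which proves~(ii).
\end{proof}

Lemma~\ref{lem:nested} does not yet locate the primary vertices that are separated from $r$ by relays. The many anchors of level $k$ serve this purpose. An edge of $H'$ is called a \emph{relay edge} if both its endpoints are relays. Since the relays induce a forest, there are at most $k-1$ relay edges.

\begin{lemma} \label{lem:confined}
Each primary vertex is spanned by all $K-1$ strands.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nested}(ii), $r$ lies between $x_k$ and $y_k$. By symmetry, let $\varphi(x_k)<\varphi(r)<\varphi(y_k)$. We claim that
\begin{equation} \label{eq:order}
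\varphi(x_k)\leq\varphi(x_k^i)<\varphi(r)\quad\textup{for each }i=1,\ldots,h.
\end{equation}
Let $i<h$. The path from $r$ to $x_k^i$ lies in $T_k$ and avoids $x_k$ and $y_k$. By Lemma~\ref{lem:nested}(i) it passes over neither of them, so $x_k^i$ lies between $x_k$ and $y_k$. The path from $r$ to $y_k$ lies in $T_k$ and avoids $x_k^i$, so $r$ and $y_k$ are on the same side of $x_k^i$. This gives~(\ref{eq:order}).

Suppose that a primary vertex $u$ lies to the left of $x_k$. By~(\ref{eq:order}), the path in $H'$ from $r$ to $u$ spans all $h$ anchors $x_k^i$. By Lemma~\ref{lem:nested}(i), we may apply Lemma~\ref{lem:window}(b) to each of these anchors and the strands $P_0,\ldots,P_{k-1}$. This has two consequences.

First, no vertex of $H'$ is adjacent to an anchor of level $k$. So an edge of $H'$ passing over such an anchor has both endpoints on strands, and it is a relay edge.

Second, if an edge passes over two anchors of level $k$, then one of them is in the window of the other. It does not lie on $P_0,\ldots,P_{k-1}$, so the two anchors are adjacent in $T'$. As $T'$ has no triangle, an edge passes over at most two such anchors.

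It follows that $h\leq 2(k-1)$, which contradicts~(\ref{eq:K}). The same argument excludes primary vertices to the right of $y_k$. Thus $P_k$ spans each primary vertex. For $j<k$, the strand $P_j$ spans $x_k$ and $y_k$ by~(\ref{eq:contains}) and Lemma~\ref{lem:nested}(ii), so it spans each primary vertex as well.
\end{proof}

\begin{lemma} \label{lem:to_arrangement}
If $\tb(T)\leq K$, then $H$ has a feasible arrangement.
\end{lemma}
\begin{proof}
Let $\pi$ number the primary vertices from left to right in the layout $\varphi$. By Lemmas~\ref{lem:confined} and~\ref{lem:window}(a), each position that is between $1$ and $K-1$ away from a primary vertex is occupied by a vertex of a strand. This gives two facts.
\begin{list}{}{}
\item[Fact 1:] Any two primary vertices are at least $K$ positions apart. Hence each edge passes over at most one primary vertex.
\item[Fact 2:] An edge of $H'$ that passes over a primary vertex has both endpoints on strands. Hence it is a relay edge.
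\end{list}
Let $uv$ be an edge of $H$, and consider the path in $H'$ from $u$ to $v$. It spans each of the $|\pi(u)-\pi(v)|-1$ primary vertices lying between $u$ and $v$. By Facts~1 and~2, it contains at least that many relay edges. On the other hand, this path has $b(uv)$ relays if $uv$ is long and none if $uv$ is short. In both cases it contains at most $b(uv)-1$ relay edges. Therefore $|\pi(u)-\pi(v)|\leq b(uv)$.
\end{proof}

Finally, we determine the other parameters of $T$.

\begin{lemma} \label{lem:parameters}
The tree $T$ has pathwidth at most two, and $\cw(T)=K+1$.
\end{lemma}
\begin{proof}
Let $Q$ be the path in $T$ from $s_0$ to $t_{3m}$. It corresponds to the spine of $H$, so it contains $r$ and all relays. Each connected component of $T-V(Q)$ is a caterpillar of one of three kinds: a star centered at an anchor of level less than $k$, the remainder of a wall or of a block, or the component containing $w_k$. At most two components are attached to any vertex of $Q$.

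To obtain a path decomposition, go along $Q$. At a vertex $q$, list the bags of a path decomposition of width at most one of each component attached to $q$, with $q$ added to each bag. Then list the bag consisting of $q$ and its successor on $Q$, if there is one. All bags have size at most three.

To bound the cutwidth from above, lay out $Q$ from left to right. For each vertex $q$ of $Q$, put one of the attached components immediately before $q$ and the other immediately after $q$. A cut then contains at most one edge of $Q$, and its other edges are incident to a single component. A star centered at an anchor of level $j$ is arranged so that $K-j$ edges leave its center in each direction, counting the edge to $q$. It contributes at most $K$ edges to a cut. Each of the other components has maximum degree at most four and hence cutwidth at most two, so with its edge to $q$ it contributes at most $3\leq K$ edges. Thus $\cw(T)\leq K+1$.

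Suppose that $T$ has a layout in which each cut has at most $K$ edges. At least $K-j$ edges leave an anchor of level $j$ in one direction, so at most $j$ edges pass over it. If the anchor is spanned by $P_0,\ldots,P_{j-1}$, then all edges passing over it belong to these strands. This is the only property of the layout used in the proof of Lemma~\ref{lem:nested}, so that lemma holds here too, with $T'=T$. In particular, all $K-1$ strands span $r$. The vertex $r$ has degree three in $T$, so two of its edges leave it in the same direction. Some cut therefore has at least $K+1$ edges, a contradiction.
\end{proof}

By Lemmas~\ref{lem:to_layout} and~\ref{lem:to_arrangement}, $H$ has a feasible arrangement if and only if $\tb(T)\leq K$. Combining this with Theorems~\ref{thm:np} and~\ref{thm:ba} and with Lemma~\ref{lem:parameters}, we obtain the main result.

\begin{theorem} \label{thm:main}
Given a tree $T$ and an integer $K$, deciding whether $\tb(T)\leq K$ is \textup{NP}-complete, even if $T$ has pathwidth at most two.
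\qed
\end{theorem}

The constructed tree has $\Delta(T)=2K$ and $\cw(T)=K+1$, so by~(\ref{eq:bounds}) its topological bandwidth is $K$ or $K+1$. Since the cutwidth of a tree is computable in polynomial time~\cite{Yannakakis}, the following problem is also in NP.

\begin{corollary} \label{cor:cutwidth}
Deciding whether $\tb(T)<\cw(T)$ is \textup{NP}-complete for trees $T$ of pathwidth at most two, even if it is known that $\tb(T)\geq\cw(T)-1$.
\qed
\end{corollary}

\section{Conclusions}
\label{sec:conclusions}

Topological bandwidth is given by a closed formula for trees of pathwidth one, and its computation is NP-hard for trees of pathwidth two. Unless P=NP, the exact algorithms for trees of maximum degree three~\cite{MPS,Miller} therefore cannot be extended to all trees.

Two questions remain. Our reduction separates the values $K$ and $K+1$, whereas the approximation obtained from~\cite{Chung,Yannakakis} has a logarithmic additive error. It would be interesting to know whether a constant additive error can be achieved in polynomial time. The reduction also needs vertices of unbounded degree, so it does not decide the complexity of the problem for trees of maximum degree $\Delta$ when $\Delta\geq 4$ is fixed.

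\end{document}
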